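\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pot}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\bar s}
\newcommand{\bw}{\bar w}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title[Laurent polynomial LG-models for all homogeneous spaces]{Laurent polynomial Landau-Ginzburg models\\ for all homogeneous spaces}
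\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit, cancellation-free Laurent polynomial expressions for Rietsch's mirror potential of every homogeneous space $X=G/P$, removing the cominuscule hypothesis from a theorem of Spacek. Each reduced word for the longest Weyl group element determines an open torus in the mirror of $X$. We show that the potential on this torus is obtained from that of $G/B$ by deleting monomials. One family of words yields a sum over paths of weights, which is Spacek's formula when $X$ is cominuscule. A second family yields a sum over the arrows of a quiver on the positive roots, with at most $3\dim X+5$ monomials in total. All of their coefficients are $1$, except for at most one coefficient $2$ in types $F_4$ and $G_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X=G/P$ be a projective homogeneous space of dimension $\ell$, with $G$ a simple, simply-connected complex group. Rietsch \cite{Rie08} attached to $X$ a Landau-Ginzburg model $(\cZ_P,\pot)$ inside the Langlands dual group $G^\vee$. It recovers the localized quantum cohomology of $X$ and, by \cite{Chow}, the quantum $D$-module. For cominuscule $X$, Spacek \cite[Theorem 5.7]{Spa} proved that $\pot$ restricts on an open torus to
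\begin{equation}\label{eq:Spacek}
\sum_{i=1}^\ell a_i+q\,\frac{\sum_{(i_j)\in\mathcal I}a_{i_1}\cdots a_{i_{\ell'}}}{a_1\cdots a_\ell},
\end{equation}
where $\mathcal I$ is an explicit set of subwords. This formula underlies the models in Pl\"ucker coordinates of \cite{SW}.

The same kind of torus exists for every $P$. On it, the quantum terms are quotients of generalized minors and have positive coefficients, by Lam and Templier \cite[Section 6]{LT}, building on \cite{BZ,BK}. However, these minors belong to the fundamental representations of $G^\vee$ attached to $P$, and the evaluation in \cite{Spa} depends on that representation being minuscule. For $E_8/P_4$ its dimension exceeds $6\cdot10^9$.

Closed formulas are also known in type $A$ \cite{Giv,EHX,BCFKS,Rie06} and for $G/B$ in the classical types \cite{GLO}. The potential of $G/B$ encodes the inequalities of a string cone. These take a simple form for the nice and simply braided words of \cite{Lit,SST,KS}, none of which is known in type $E_8$. See \cite{KKN} for algorithms and \cite{Hos} for inequalities for Coxeter words.

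In this article we treat all $G$ and all $P$, by using more tori. Every reduced word for the longest element $w_0$ gives an open torus in $\cZ_P$. Its coordinates are indexed by $\ell$ of the positive roots of $G^\vee$, which we call \emph{free}; the other positive roots are \emph{fixed}. Our first result, Theorem \ref{thm:main}, holds for every such word. It says that the potential of $G/P$ is obtained from that of $G/B$ by deleting an explicit set of monomials.

The word can therefore be chosen independently of $P$, so that only minuscule and quasi-minuscule representations occur. One such choice extends \eqref{eq:Spacek} to all homogeneous spaces (Corollary \ref{cor:paths}). Another gives our second result, Theorem \ref{thm:quiver}:
\begin{equation}\label{eq:intro}
\pot=\sum_{\be\in D}a_\be+\sum_{\al_k\in Q_X}q_k\,t_{\al_k}+\sum_{(\be\to\be+\al_k)\in Q_X}q_k\,\frac{t_{\be+\al_k}}{t_\be}+C .
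\end{equation}
Here $Q_X$ is a subquiver of the Hasse diagram of the root poset with the free roots as vertices, and $D$ is a subset of its vertices. The $a_\be$ are explicit monomials in the coordinates $t_\be$, and each $q_k$ is a quantum parameter or $1$. The term $C$ is zero outside types $E_8$, $F_4$ and $G_2$, where it consists of at most six monomials.

\begin{ex}
Expression \eqref{eq:intro} has at most $3\ell+5$ monomials, whereas \eqref{eq:Spacek} has $\ell+\binom{n-2}{k-1}$ for the Grassmannian $\mathrm{Gr}(k,n)$. Each of the $255$ homogeneous spaces of type $E_8$ has a Laurent polynomial potential with at most $291$ monomials, all with coefficient $1$.
\end{ex}

Two limitations should be noted. For an arbitrary word, the coefficients in Theorem \ref{thm:main} are the trail multiplicities of \cite{BZ}, for which we give no closed rule. Also, the shape ``sum of all coordinates plus quantum terms'' is guaranteed only for words beginning with the longest element of the Weyl group of $P$. For general $P$, our closed formulas use other words.

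Sections \ref{sec:notation} and \ref{sec:mirror} fix notation and construct the tori. Section \ref{sec:statement} states the general expression and recovers \eqref{eq:Spacek}. Section \ref{sec:proof} reduces its proof to three lemmas, which are proved in section \ref{sec:lemmas}. Section \ref{sec:quiver} establishes \eqref{eq:intro}, and section \ref{sec:examples} contains examples.

\section{Conventions and notation}\label{sec:notation}
All computations take place in the adjoint group $G^\vee$, or in its universal cover when representations are involved. We therefore write $T$, $B_\pm$, $U_\pm$ without a superscript for a maximal torus of $G^\vee$, opposite Borel subgroups and their unipotent radicals. Likewise $\Phi_+$, $\al_i$, $\al_i^\vee$, $\om_i$, $e_i$, $f_i$ ($1\le i\le n$) are the positive roots, simple roots, simple coroots, fundamental weights and Chevalley generators \emph{of $G^\vee$}. Put
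\[
x_i(a)=\exp(ae_i),\quad y_i(a)=\exp(af_i),\quad f_i^{(c)}=f_i^c/c!,\quad \bs_i=x_i(-1)y_i(1)x_i(-1).
\]
For $w$ in the Weyl group $W$, let $\bw$ be the product of the $\bs_i$ along a reduced word. Computations in $\mathrm{SL}_2$ give $\bs_iy_i(a)\bs_i^{-1}=x_i(-a)$ and
\begin{equation}\label{eq:sl2}
y_i(a)=x_i(a^{-1})\,\bs_i\,\al_i^\vee(a)\,x_i(a^{-1}).
\end{equation}
We also use the standard fact that
\begin{equation}\label{eq:conj}
w\al_i=\al_k\quad\Longrightarrow\quad \bw x_i(a)\bw^{-1}=x_k(a)\ \text{ and }\ \bw y_i(a)\bw^{-1}=y_k(a).
\end{equation}
The homomorphisms $e_i^*:U_+\to\C$ and $f_i^*:U_-\to\C$ are defined by $e_i^*(x_j(a))=f_i^*(y_j(a))=a\delta_{ij}$. They vanish on the root subgroups of non-simple roots.

Let $\Phi(w)=\{\be\in\Phi_+\mid w^{-1}\be<0\}$, and let $U(w)=U_+\cap wU_-w^{-1}$ be the product of the corresponding root subgroups. If $(i_1,\ldots,i_m)$ is a reduced word for $w$, then $\Phi(w)$ consists of the \emph{roots of the word},
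\[
\be_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}\qquad(1\le j\le m).
\]
Suppose that $\al_k\in\Phi(w)$. Then $e_k^*$ vanishes on $U_+\cap wU_+w^{-1}$, so we may define
\[
\eps_k(g)=e_k^*(u)\qquad\text{for } g\in u\bw B_+,\ u\in U_+ .
\]
If $g'\in B_+w'B_+$ and $\ell(ww')=\ell(w)+\ell(w')$, then $gg'\in u\bw\, U(w')\bw'B_+$. As $w\Phi(w')$ consists of positive roots other than $\al_k$, it follows that
\begin{equation}\label{eq:prefix}
\eps_k(gg')=\eps_k(g).
\end{equation}

Let $v_\om$ be a highest weight vector of the irreducible representation $V(\om)$. For an extremal weight $\mu=w\om$ put $v_\mu=\bw v_\om$, and let $\lan\xi,v_\mu\ran$ be the coefficient of $v_\mu$ in the weight decomposition of $\xi$. If $r=\lan\mu,\al_i^\vee\ran\ge0$, then $v_{s_i\mu}=\bs_iv_\mu=f_i^{(r)}v_\mu$.

Finally, $I_P\subset\{1,\ldots,n\}$ is the set of nodes of the Levi factor of $P$, and $L\subset G^\vee$ is the Levi subgroup with the same nodes. We write $W_P$ for its Weyl group, $w_P$ for the longest element of $W_P$, and $N=\ell(w_0)=\ell+\ell(w_P)$.

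\section{Tori in Rietsch's Lie-theoretic mirror model}\label{sec:mirror}
Let $T^P=\{\tau\in T\mid\al_i(\tau)=1\text{ for }i\in I_P\}$ and put $q_k=\al_k(\tau)$ for all $k$. Thus $q_k=1$ for $k\in I_P$, and the remaining $q_k$ are the quantum parameters. In the conventions of \cite[Section 3]{Spa}, Rietsch's model is
\[
\cZ_P=B_-\bw_0^{-1}\cap U_+T^P\bw_PU_-,\qquad
\pot(u_+\tau\bw_Pu_-)=\sum_{i=1}^ne_i^*(u_+^{-1})+\sum_{i=1}^nf_i^*(u_-).
\]
The variety $\cZ_P$ is the product of $T^P$ with a smooth irreducible variety of dimension $\ell$, see \cite[Section 4.1]{Rie08}.

Any factorization may be used to evaluate $\pot$. Indeed, $\tau$ is unique, and $(u_+,u_-)$ can only be changed to $(u_+\bw_Pl^{-1}\bw_P^{-1},\,lu_-)$ with $l\in U_-\cap L$. By \eqref{eq:conj}, the generator $l=y_i(a)$ changes the two sums by $-a$ and $a$ respectively.

Fix a reduced word $\bi=(i_1,\ldots,i_N)$ for $w_0$. We mark in it the leftmost reduced subword for $w_P$.

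\begin{df}\label{df:fixed}
Put $\pi_0=w_P$. Position $j$ is \emph{fixed} if $s_{i_j}\pi_{j-1}<\pi_{j-1}$, and then $\pi_j=s_{i_j}\pi_{j-1}$. Otherwise it is \emph{free}, and $\pi_j=\pi_{j-1}$. Let $D$ be the set of free positions $j$ for which the positive root $\pi_j^{-1}\al_{i_j}$ is simple.
\end{df}

The lifting property of the Bruhat order gives $\pi_j\le s_{i_{j+1}}\cdots s_{i_N}$ by induction. So $\pi_N=1$, the fixed letters spell a reduced word for $w_P$, and $\ell$ positions are free. Take $a_j\in\C^*$ for $j$ free, set $a_j=1$ for $j$ fixed, and put
\[
g=g_1\cdots g_N,\qquad g_j=\begin{cases}y_{i_j}(a_j)&\text{if $j$ is free,}\\ \bs_{i_j}&\text{if $j$ is fixed.}\end{cases}
\]
Products of this kind, formed with rightmost subwords, are the parametrizations of Deodhar's tori by Marsh and Rietsch \cite{Deo,MR}. Moving all factors $\bs_i$ to the left gives
\begin{equation}\label{eq:uminus}
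g=\bw_Pu_-,\qquad u_-=\prod_{j\text{ free}}\bar\pi_j^{-1}\,y_{i_j}(a_j)\,\bar\pi_j\ \in U_- .
\end{equation}
By \eqref{eq:sl2} we also have $g\in u\bw_0B_+$ for a unique $u\in U_+$. Since $\bw_0B_+=B_-\bw_0^{-1}$, we obtain a morphism
\begin{equation}\label{eq:Theta}
\Theta_\bi:(\C^*)^\ell\times T^P\to\cZ_P,\qquad (a,\tau)\mapsto\tau u^{-1}g=(\tau u^{-1}\tau^{-1})\,\tau\bw_Pu_- .
\end{equation}

\begin{lem}\label{lem:normal}
We have $g_jU(\pi_j)g_j^{-1}\subset U(\pi_{j-1})$ for all $j$, with equality if $j$ is free. In particular, if $j$ is fixed, then $\mathrm{Ad}(g_1\cdots g_{j-1})e_{i_j}\in\mathrm{Lie}\,U_+$.
\end{lem}
\begin{proof}
Write $i=i_j$. If $j$ is fixed, then $\Phi(\pi_{j-1})=\{\al_i\}\cup s_i\Phi(\pi_j)$, which gives the inclusion. If $j$ is free, then $\pi_j^{-1}\al_i>0$. So whenever $\be\in\Phi(\pi_j)$ we have $\be\neq\al_i$, and if $\be-\al_i$ is a root, then it is positive and is made negative by $\pi_j^{-1}$. Hence $\mathrm{ad}\,f_i$ preserves $\mathrm{Lie}\,U(\pi_j)$, and $y_i(a_j)$ normalizes $U(\pi_j)$. For the last claim, apply the inclusions repeatedly to $e_i\in\mathrm{Lie}\,U(\pi_{j-1})$.
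\end{proof}

\begin{prop}\label{prop:open}
The map $\Theta_\bi$ is an open embedding.
\end{prop}
\begin{proof}
Source and target are smooth irreducible complex varieties of equal dimension, so it is enough to prove injectivity. If $(a,\tau)$ and $(a',\tau')$ have the same image, then $\tau=\tau'$ and $g'g^{-1}\in U_+$. By \eqref{eq:uminus}, $g'g^{-1}\in U(w_P)$.

Assume inductively that $g'_j\cdots g'_N=x\,g_j\cdots g_N$ with $x\in U(\pi_{j-1})$. As the word is reduced, there is only one flag in position $s_{i_j}$ from $B_+$ from which $g_j'\cdots g_N'B_+$ is in position $s_{i_{j+1}}\cdots s_{i_N}$. Hence $g'_jB_+=xg_jB_+$. Put $x'=g_j^{-1}xg_j$. If $j$ is free, then $x'\in U(\pi_j)$ by Lemma \ref{lem:normal}, so $g_j'B_+=g_jB_+$ and $a_j'=a_j$. If $j$ is fixed, then $g'_j=g_j$, so $x'\in B_+\cap\pi_jU_-\pi_j^{-1}=U(\pi_j)$. In both cases the induction continues with $x'$.
\end{proof}

\section{Statement of the potential for an arbitrary word}\label{sec:statement}
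For any reduced word we define variables $t_j$ by the triangular monomial substitution
\begin{equation}\label{eq:at}
a_j=t_j^{-1}\prod_{l<j}t_l^{-\lan\al_{i_j},\al_{i_l}^\vee\ran}.
\end{equation}
On the torus of $\Theta_\bi$, the equations $a_j=1$ express the $t_j$ at fixed positions as monomials in earlier variables. The $t_j$ at free positions form a second system of coordinates.

The next definition is a case of the $\bi$-trails of Berenstein and Zelevinsky \cite{BZ}.

\begin{df}\label{df:trail}
A reduced word $\bj=(i_1,\ldots,i_m)$ is \emph{closed} if its last root $\be_m$ is simple. For such a word put $\om=\om_{i_m}$ and $\delta=s_{i_1}\cdots s_{i_{m-1}}\om$. A \emph{trail} is a tuple $c\in\Z_{\ge0}^m$ such that
\[
f_{i_1}^{(c_1)}\cdots f_{i_m}^{(c_m)}v_\om=\kappa(c)\,v_\delta\quad\text{with }\kappa(c)\ne0 .
\]
It passes through the weights $\mu_j=\om-\sum_{l>j}c_l\al_{i_l}$, from $\mu_m=\om$ down to $\mu_0=\delta$. Set
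\[
d_j(c)=\lan\mu_j,\al_{i_j}^\vee\ran-c_j,\qquad Z_\bj(t)=\sum_c\kappa(c)\prod_{j=1}^mt_j^{d_j(c)} .
\]
\end{df}

The multiplicities $\kappa(c)$ are positive integers by \cite[Theorem 5.8]{BZ}. Note that $d_j(c)=0$ exactly when $\mu_{j-1}=s_{i_j}\mu_j$. Put
\[
\nu_j=s_{i_{j+1}}\cdots s_{i_m}\om,\qquad p_j=\lan\nu_j,\al_{i_j}^\vee\ran\ge0 .
\]
Under \eqref{eq:at}, the exponent of $t_l$ in $\prod_ja_j^{c_j-p_j}$ is $p_l-c_l+\lan\mu_l-\nu_l,\al_{i_l}^\vee\ran=d_l(c)$. In multi-index notation,
\begin{equation}\label{eq:monomial}
t^{d(c)}=a^{c-p}.
\end{equation}

Each simple root $\al_k$ is the last root of exactly one prefix of $\bi$. Let $Z_k$ be the polynomial of this closed word and $p(k)$ its tuple $p$. Let $\cT_k^P$ be the set of its trails satisfying $\mu_{j-1}=s_{i_j}\mu_j$ at every fixed position $j$. For a Laurent polynomial $F$ in $t_1,\ldots,t_N$, let $[F]_P$ be the sum of those terms of $F$ that contain no variable $t_j$ with $j$ fixed.

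\begin{thm}\label{thm:main}
Let $X=G/P$ be any homogeneous space and $\bi$ any reduced word for $w_0$. On the open torus $\Theta_\bi$, Rietsch's potential is
\begin{equation}\label{eq:main}
\pot=\sum_{j\in D}a_j+\sum_{k=1}^nq_k\,[Z_k]_P=\sum_{j\in D}a_j+\sum_{k=1}^nq_k\,\frac{\sum_{c\in\cT_k^P}\kappa(c)\,a^c}{a^{p(k)}} .
\end{equation}
\end{thm}

For $P=B$ nothing is fixed, and this is the known expression $\sum_ja_j+\sum_kq_kZ_k$ of \cite{BZ,BK}. For every other $P$ it is a partial sum of that expression.

We now make the trails explicit. Call a closed word \emph{small} if $\om$ is minuscule or quasi-minuscule for the semisimple subgroup generated by its letters. Let $V$ be the corresponding representation of this subgroup. In the quasi-minuscule case its weights are $0$ and the short roots of one simple factor (all roots, if that factor is simply-laced).

\begin{lem}\label{lem:small}
For a small closed word, let $c\in\Z^m_{\ge0}$ be such that all $\mu_j$ are weights of $V$ and $\mu_0=\delta$. If no $\mu_j$ is zero, then $\kappa(c)=1$. Otherwise the sequence enters $0$ from some $\al_i$ and leaves it to some $-\al_{i'}$, and $\kappa(c)=|\lan\al_i,\al_{i'}^\vee\ran|$. Here the value $0$ means that $c$ is not a trail.
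\end{lem}
\begin{proof}
All non-zero weights of $V$ are extremal. So a step between two distinct non-zero weights is a reflection, and it sends $v_{\mu_j}$ to $v_{\mu_{j-1}}$. It remains to compute $f_{i'}f_iv_{\al_i}$ for short simple roots $\al_i,\al_{i'}$. It equals $2v_{-\al_i}$ if $i=i'$. It equals $f_if_{i'}v_{\al_i}=0$ if $i,i'$ are distinct and not adjacent. If they are adjacent, then $v_{\al_i}=f_{i'}v_{\al_i+\al_{i'}}$, and the Serre relation $f_{i'}f_if_{i'}=f_{i'}^{(2)}f_i+f_if_{i'}^{(2)}$ gives $v_{-\al_{i'}}$.
\end{proof}

\begin{cor}\label{cor:paths}
\textbf{(i)} For every $G$ there is a word $\bi$ all of whose closed prefixes are small. For this word and every $P$, all terms of \eqref{eq:main} are given by Lemma \ref{lem:small}.

\textbf{(ii)} If $\bi$ begins with a word for $w_P$, then $\pot=\sum_{j\text{ free}}a_j+\sum_{k\notin I_P}q_k[Z_k]_P$.

\textbf{(iii)} If $X$ is cominuscule, the word in (i) can be chosen to begin with a word for $w_P$, and then \eqref{eq:main} is Spacek's formula \eqref{eq:Spacek}.
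\end{cor}
\begin{proof}
\textbf{(i)} Every connected Dynkin diagram other than $E_8,F_4,G_2$ has a minuscule node. These three have a quasi-minuscule node and are not proper subdiagrams of any connected Dynkin diagram. So we can number the nodes such that each $k$ is minuscule or quasi-minuscule in the subdiagram $\{1,\ldots,k\}$. Choose $\bi$ such that for each $k$ some prefix is a word for the longest element of $\lan s_1,\ldots,s_k\ran$. The last root of this prefix is simple, and $\al_1,\ldots,\al_{k-1}$ occurred earlier, so it is $\al_k$. The last letter is then the image of $k$ under the opposition involution of the subdiagram. Hence the prefix is small.

\textbf{(ii)} Here $\pi_j=1$ at every free position, so all free positions lie in $D$. For $k\in I_P$, the prefix ending in $\al_k$ is entirely fixed. A trail in $\cT_k^P$ would then end in $\nu_0\neq\delta$, so there is none.

\textbf{(iii)} Let $k$ be the node outside $I_P$. Then $\om_k$ is minuscule, so $k$ may be numbered last in (i). Now $\bi$ is a word for $w_P$ followed by $(r_\ell,\ldots,r_1)$, where $w^P=w_0w_P=s_{r_1}\cdots s_{r_\ell}$. Thus $\Theta_\bi$ parametrizes Spacek's torus, with the coordinates renumbered. The prefix ending in $\al_k$ is all of $\bi$. We have $\om=-w_0\om_k$ and $\delta=-s_k\om_k$, and $p_j=1$ at the free positions.

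A trail in $\cT_k^P$ has $\mu_{N-\ell}=-w_Ps_k\om_k$. This weight is dominant for $L$, so the reflections at the fixed positions do lead down from it to $\delta$. After negating and reversing the weights, such trails become the subwords of $(r_1,\ldots,r_\ell)$ that lower $w_Ps_k\om_k$ to $w^P\om_k$. By \cite[Lemma 4.4]{Spa}, these are the reduced subwords for $w'=w^P(w'')^{-1}$, where $w''$ is the minimal element of $w_Ps_kW_P$. This is the definition of $\mathcal I$.
\end{proof}

\section{Proof of the expression for the potential}\label{sec:proof}
Fix $k$ and let $(i_1,\ldots,i_m)$ be the prefix of $\bi$ with $\be_m=\al_k$. We use the notation $\om,\delta,\nu_j,p_j$ for this prefix. The following three lemmas are proved in section \ref{sec:lemmas}.

\begin{lem}\label{lem:F}
The element $u_-$ of \eqref{eq:uminus} satisfies $\sum_if_i^*(u_-)=\sum_{j\in D}a_j$.
\end{lem}
\begin{lem}\label{lem:E}
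We have $\eps_k(g)=a^{-p}\,\lan g_1\cdots g_mv_\om,v_\delta\ran$.
\end{lem}
\begin{lem}\label{lem:numerator}
We have $\lan g_1\cdots g_mv_\om,v_\delta\ran=\sum_{c\in\cT_k^P}\kappa(c)\,a^c$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the factorization \eqref{eq:Theta} we have $u_+^{-1}=\tau u\tau^{-1}$, so $e_k^*(u_+^{-1})=q_k\eps_k(g)$. The three lemmas now give the second expression in \eqref{eq:main}. By \eqref{eq:monomial} it equals the first, since $c\in\cT_k^P$ exactly when $d_j(c)=0$ for all fixed $j$.
\end{proof}

\section{Proof of the three lemmas}\label{sec:lemmas}
\begin{proof}[Proof of Lemma \ref{lem:F}]
The factor of \eqref{eq:uminus} at position $j$ lies in the root subgroup of $-\pi_j^{-1}\al_{i_j}$. So it contributes nothing if $j\notin D$. If $\pi_j^{-1}\al_{i_j}=\al_i$, the factor equals $y_i(a_j)$ by \eqref{eq:conj}.
\end{proof}

For the other two lemmas, let $V_j\subset V(\om)$ be the Demazure module generated by $v_{\nu_j}$ under $B_+$. We use its standard properties: all weights of $V_j$ are $\ge\nu_j$, we have $V_j\subset V_{j-1}$, and $V_{j-1}$ is stable under $e_{i_j}$ and $f_{i_j}$. In particular $g_jV_j\subset V_{j-1}$, and the functional $\lan\,\cdot\,,v_{\nu_j}\ran$ on $V_j$ is $U_+$-invariant.

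\begin{proof}[Proof of Lemma \ref{lem:E}]
By \eqref{eq:sl2}, each $g_j$ has the form $x_{i_j}(b)\bs_{i_j}\al_{i_j}^\vee(a_j)x_{i_j}(b)$, with $b=0$ if $j$ is fixed. Hence $\lan g_j\eta,v_{\nu_{j-1}}\ran=a_j^{p_j}\lan\eta,v_{\nu_j}\ran$ for $\eta\in V_j$. By iteration,
\begin{equation}\label{eq:lowest}
\lan g_1\cdots g_j\eta,v_{\nu_0}\ran=a_1^{p_1}\cdots a_j^{p_j}\,\lan\eta,v_{\nu_j}\ran\qquad(\eta\in V_j).
\end{equation}
Write $g_1\cdots g_m\in u'\bs_{i_1}\cdots\bs_{i_m}B_+$ with $u'\in U_+$. Then $\eps_k(g)=e_k^*(u')$ by \eqref{eq:prefix}, and $g_1\cdots g_mv_\om=a^p\,u'v_{\nu_0}$ by \eqref{eq:lowest}. As $\delta=\nu_0+\al_k=s_k\nu_0$, we have $e_kv_{\nu_0}=v_\delta$. So the coefficient of $v_\delta$ in $u'v_{\nu_0}$ is $e_k^*(u')$.
\end{proof}

The operators $\bs_i$ can raise weights and introduce signs. The last lemma says that neither effect reaches the coefficient of $v_\delta$. The idea of replacing $\bs_i$ by divided powers appears, for rightmost subwords, in a positivity argument of Rietsch and Williams \cite{RW}.

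\begin{proof}[Proof of Lemma \ref{lem:numerator}]
Let $\sigma_i$ be the linear operator that acts on vectors of weight $\mu$ as $f_i^{(r)}$ if $r=\lan\mu,\al_i^\vee\ran\ge0$, and as zero otherwise. Let $j\le m$ be a fixed position and $i=i_j$. Define $\varphi(\eta)=\lan g_1\cdots g_{j-1}\eta,v_\delta\ran$ for $\eta\in V_{j-1}$. We claim that
\begin{equation}\label{eq:replace}
\varphi(\bs_i\xi)=\varphi(\sigma_i\xi)\qquad\text{for all }\xi\in V_j .
\end{equation}

By Lemma \ref{lem:normal}, $E=\mathrm{Ad}(g_1\cdots g_{j-1})e_i$ lies in $\mathrm{Lie}\,U_+$, and
\[
\varphi(e_i\eta)=\lan E\,g_1\cdots g_{j-1}\eta,v_\delta\ran .
\]
The vector $g_1\cdots g_{j-1}\eta$ lies in $V_0$, and $\nu_0$ is the only weight of $V_0$ strictly below $\delta=\nu_0+\al_k$. So $\varphi(e_i\eta)$ is a multiple of $\lan g_1\cdots g_{j-1}\eta,v_{\nu_0}\ran$. By \eqref{eq:lowest}, it follows that
\begin{equation}\label{eq:vanish}
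\varphi(e_i\eta)=0\quad\text{for every weight vector $\eta\in V_{j-1}$ of weight other than $\nu_{j-1}$.}
\end{equation}

In an irreducible $\mathfrak{sl}_2$-module, $\bs_i$ and $\sigma_i$ agree on the highest weight vector. Both send every other weight vector into the image of $e_i$. Apply this to the $\mathfrak{sl}_2$-module $V_{j-1}$. For $\xi\in V_j$ of weight $\mu$ we get $\bs_i\xi-\sigma_i\xi=e_i\eta$, where $\eta\in V_{j-1}$ can be taken of weight $s_i\mu-\al_i=s_i(\mu+\al_i)$. This weight equals $\nu_{j-1}=s_i\nu_j$ only if $\mu=\nu_j-\al_i$, which is not a weight of $V_j$. So \eqref{eq:vanish} proves \eqref{eq:replace}.

Since $\sigma_{i_j}V_j\subset V_{j-1}$, we can use \eqref{eq:replace} from right to left to replace every factor $\bs_{i_j}$ in $\lan g_1\cdots g_mv_\om,v_\delta\ran$ by $\sigma_{i_j}$. Now expand $y_{i_j}(a_j)=\sum_{c_j}a_j^{c_j}f_{i_j}^{(c_j)}$ at the free positions. The result is the sum of $\kappa(c)a^c$ over the trails with $c_j=\lan\mu_j,\al_{i_j}^\vee\ran$ at all fixed positions. These trails form $\cT_k^P$.
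\end{proof}

\section{Reformulating the potential using a quiver of roots}\label{sec:quiver}
We now choose the word so that each $Z_k$ has very few terms. Call $G^\vee$ \emph{special} if it has type $E_8$, $F_4$ or $G_2$. Number the nodes so that each $\al_b$ has coefficient $1$ in the highest root of its component of the subdiagram $\{b,\ldots,n\}$. The one exception is $b=1$ in the special types, where we take the simple root that is not orthogonal to the highest root $\theta$. Such a numbering exists, as in the proof of Corollary \ref{cor:paths}.

The \emph{layer} $\Phi_b$ consists of the positive roots whose support has smallest element $b$. Every root in $\Phi_b$ contains $\al_b$ with coefficient $1$, except for $\theta\in\Phi_1$ in the special types, where the coefficient is $2$. In those types $H=\hgt\theta$ is odd.

Order $\Phi_+$ first by layer and then by height, breaking ties arbitrarily. In the special types, treat $\theta$ as if it had height $H/2$. This order $\prec$ is convex. Indeed, suppose $\be\prec\be'$ and $\be+\be'$ is a root. If $\be$ and $\be'$ lie in different layers, then $\be+\be'$ is a higher root in the layer of $\be$, with the same coefficient of $\al_b$. If they lie in the same layer, then the type is special and $\be+\be'=\theta$, so $\hgt\be<H/2<\hgt\be'$.

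By \cite{Papi}, every convex order is the sequence of roots of a reduced word for $w_0$. Let $\bi$ be this word. We label its positions by their roots, so we speak of free and fixed roots and write $a_\be$, $t_\be$ and $D\subset\Phi_+$.

\begin{df}
The quiver $Q$ has vertex set $\Phi_+$. It has an arrow $\be\to\be+\al_k$ whenever $\be\in\Phi_b$, $k>b$ and $\be+\al_k$ is a root. The quiver $Q_X$ is the full subquiver of $Q$ on the free roots.
\end{df}

In the special types $\theta$ is an isolated vertex of $Q$, and it contributes as follows. Let $M$ be the set of roots of height $(H-1)/2$ in $\Phi_1$. If $\theta=\be+\be'+\al_k$ with $\be,\be'\in M$, put
\[
C_k=\frac{t_\theta}{t_\be t_{\be'}}+\frac{t_{\theta-\be}\,t_{\theta-\be'}}{t_\theta}+\begin{cases}t_{\theta-\be}/t_\be&\text{if }\be=\be',\\0&\text{otherwise.}\end{cases}
\]
For all other $k$, and in all other types, put $C_k=0$. Here is the complete list of cases, with roots written as coefficient strings in Bourbaki's numbering.
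\begin{itemize}
\item In $E_8$, $\theta=23465432$ and $M=\{12232211,\,11233211,\,11232221\}$. The three pairs of distinct elements occur, with three different simple roots.
\item In $F_4$, $\theta=2342$ and $M=\{1220,\,1121\}$. We have $\theta=1220+1121+0001$ and $\theta=2\cdot1121+0100$.
\item In $G_2$, $\theta=32$ and $M=\{11\}$. We have $\theta=2\cdot 11+10$.
\end{itemize}

\begin{thm}\label{thm:quiver}
Let $X=G/P$ be any homogeneous space and $\bi$ the word above. On the open torus $\Theta_\bi$, Rietsch's potential is
\begin{equation}\label{eq:quiver}
\pot=\sum_{\be\in D}a_\be+\sum_{\al_k\in Q_X}q_kt_{\al_k}+\sum_{(\be\to\be+\al_k)\in Q_X}q_k\frac{t_{\be+\al_k}}{t_\be}+\sum_{k=1}^nq_k[C_k]_P .
\end{equation}
This Laurent polynomial has at most $3\dim X+5$ monomials. All coefficients are $1$, except for at most one coefficient $2$ in types $F_4$ and $G_2$.
\end{thm}

We compute $Z_k$ by cutting the word into short segments. Reduction to segments of rank two is the idea behind the simply braided words of \cite{SST}. For $G/B$ outside the special types, the arrow terms correspond to the inequalities of \cite{Lit,KS}. To reach $E_8$ and $F_4$ we also allow segments of rank three.

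\begin{lem}\label{lem:additive}
Let the closed word $\bj=(i_1,\ldots,i_m)$ be the concatenation of $\bj'=(i_1,\ldots,i_r)$ and a closed word $\bj''$ with last root $\al_i$. Then $(\bj',i)$ is closed, the polynomial $R=Z_{(\bj',i)}-t_{r+1}$ involves only $t_1,\ldots,t_r$, and
\[
Z_\bj=R(t_1,\ldots,t_r)+Z_{\bj''}(t_{r+1},\ldots,t_m).
\]
\end{lem}
\begin{proof}
Let $w'$ and $w''$ be the products of $\bj'$ and $\bj''$, and let $\al_k=w'\al_i$ be the last root of $\bj$. It is also the last root of $(\bj',i)$. Let $y'$ and $y''$ be the products of the $y_{i_j}(a_j)$ over the two parts. Lemmas \ref{lem:E} and \ref{lem:numerator} for $P=B$ give $Z_\bj(t)=\eps_k(y'y'')$ and $Z_{\bj''}(t'')=\eps_i(y'')$. Here $t''$ is defined by \eqref{eq:at} for the word $\bj''$ alone.

By \eqref{eq:sl2} and induction, $y_{i_1}(a_1)\cdots y_{i_j}(a_j)\in U_+\bs_{i_1}\cdots\bs_{i_j}h_jU_+$, where $h_0=1$ and $h_j=s_{i_j}(h_{j-1})\,\al_{i_j}^\vee(a_j)\in T$. Comparison with \eqref{eq:at} gives
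\[
h_j=\prod_{l\le j}\al_{i_l}^\vee(t_l)^{-1},\qquad t_j=\al_{i_j}(h_{j-1})/a_j .
\]
Put $h=h_r$, and let $\gamma_1,\gamma_2,\ldots$ be the roots of $\bj''$. The recursion for $h_j$ shows that $t_{r+j}=\gamma_j(h)\,t''_j$.

Write $y'=u_1\bw'hu_2$ with $u_1,u_2\in U_+$, and write $u_2y''\in x\bw''B_+$ with $x\in U(w'')$. Then $e_i^*(x)=e_i^*(u_2)+\eps_i(y'')$. Since $\bj$ is reduced, $\bw'h$ conjugates each root subgroup of $U(w'')$ into $U_+$. By \eqref{eq:conj} we obtain
\[
Z_\bj(t)=R+\al_i(h)\,Z_{\bj''}(t''),\qquad\text{where } R=e_k^*(u_1)+\al_i(h)e_i^*(u_2).
\]
This $R$ depends only on $y'$ and $i$.

Let $w''_j$ be the product of the first $j$ letters of $\bj''$. A trail of $\bj''$ satisfies $d_j\gamma_j=w''_{j-1}\mu_{j-1}-w''_j\mu_j$, and summing over $j$ gives $\sum_jd_j\gamma_j=\al_i$. Hence $\al_i(h)Z_{\bj''}(t'')=Z_{\bj''}(t_{r+1},\ldots,t_m)$. Finally, the case $\bj''=(i)$ identifies $R$ with $Z_{(\bj',i)}-t_{r+1}$.
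\end{proof}

\begin{prop}\label{prop:Zk}
For the word $\bi$ above,
\[
Z_k=t_{\al_k}+\sum_{(\be\to\be+\al_k)\in Q}\frac{t_{\be+\al_k}}{t_\be}+C_k .
\]
\end{prop}
\begin{proof}
Put $\al=\al_k$. It is the first root of $\Phi_k$, and each of the preceding layers $\Phi_1,\ldots,\Phi_{k-1}$ is a union of $\al$-strings. In the special types, call a string in $\Phi_1$ \emph{crossing} if it contains roots of height both below and above $H/2$. Such a string contains $\be$ and $\be+\al$ with $\be\in M$. Then $\theta-\be-\al\in M$ as well, because $\gamma\mapsto\theta-\gamma$ permutes $\Phi_1\setminus\{\theta\}$. So crossing strings occur exactly in the cases listed before the theorem. The \emph{core} is the union of $\{\theta\}$ and the crossing strings.

\emph{Step 1: reordering.} Exchanging two adjacent orthogonal roots exchanges two commuting letters. This changes neither the product of the $y_{i_j}(a_j)$ nor the substitution \eqref{eq:at}, so it preserves $Z_k$ as a polynomial in the $t_\be$. We may therefore use any order that agrees with $\prec$ on non-orthogonal pairs.

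Let $\lambda(\be)=\hgt\be-\frac12\lan\be,\al^\vee\ran$ be the mean height of the $\al$-string through $\be$. This linear function vanishes on $\al$ and is positive on all other positive roots. In each layer before $\Phi_k$, list the strings one after another by increasing $\lambda$, each by increasing height. In the first layer of a special type, list instead the strings lying below $H/2$ in this way, then the core in its old order, and then the remaining strings in this way.

We check that this is allowed. Let $\be\prec\be'$ be non-orthogonal roots in one layer. In a special type, if one of them is $\theta$ or their sum is $\theta$, their order is kept, because no root changes sides with respect to $\theta$. In all other cases $\be'-\be$ is a positive root. Then either $\be'=\be+\al$, and the order is kept, or $\lambda(\be')>\lambda(\be)$. The latter settles the layers without a core. In the layer with a core, $\lambda\le(H-1)/2$ on the lower strings and $\lambda\ge(H+1)/2$ on the upper strings, while crossing strings have $|\lambda-H/2|\le\frac12$. So the order is kept there too.

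\emph{Step 2: cutting.} Cut the roots preceding $\al$ into \emph{segments}, namely the core and the individual strings outside it. If $w$ is the product of the letters before a cut, then $\Phi(w)$ is stable under $s_k$ and does not contain $\al$. Hence $\Phi(s_kw)=\Phi(w)\cup\{\al\}$. This forces $s_kw=ws_i$ and $w\al_i=\al$ for some $i$, so the part of the closed prefix after the cut is again closed. By Lemma \ref{lem:additive}, $Z_k$ is $t_\al$ plus one polynomial $R$ for each segment.

\emph{Step 3: the segments.} Let $\gamma_1,\ldots,\gamma_r$ be the roots of a segment, put $\gamma_{r+1}=\al$, and let $w$ be the product of the letters before it. The simple root of the $j$-th letter of the associated closed word is $w^{-1}s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j$. So this word is determined, up to renaming the letters, by the inner products of the $\gamma_j$.

A string outside the core has at most three roots, since the only string of four roots, in $G_2$, is crossing. If it has two roots $\be,\be+\al$, then $\be$ and $\al$ have equal length. Otherwise $2\be+\al$ would be a root, necessarily $\theta$ in a special type, and the string would be crossing. Such strings, and the core $\{\theta\}$, give the first three rows below. The other cores are read off from the list before the theorem and give the last four rows. Roots of equal height in a layer are orthogonal, so their order does not matter.
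\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l}
&\gamma_1,\ldots,\gamma_r&\text{type}&\text{closed word}\\\hline
1&\be\ \ (\text{orthogonal to }\al)&A_1\times A_1&(1,2)\\
2&\be,\ \be+\al&A_2&(1,2,1)\\
3&\be,\ \be+\al,\ \be+2\al&B_2&(1,2,1,2)\\
4&\be,\ \be',\ \theta,\ \be'+\al,\ \be+\al\quad(\text{in }E_8)&A_3&(1,3,2,1,3,2)\\
5&1121,\ \theta,\ 1221&B_2&(2,1,2,1)\\
6&1120,\,1220,\,1121,\,\theta,\,1122,\,1221,\,1222&B_3&(2,1,3,2,1,3,2,3)\\
7&01,\ 11,\ \theta,\ 21,\ 31&G_2&(2,1,2,1,2,1)
\end{array}
\]
The words are written in Bourbaki's numbering for the indicated type. All of them are small, with representations of dimension $2,3,4,6,5,8,7$ respectively. By Lemma \ref{lem:small}, each has one trail with $c_{r+1}=0$, which gives $t_{r+1}$. The other trails have $c_{r+1}=1$. We list them as strings $c_1\cdots c_r$, with their terms in the same order.
\[
\renewcommand{\arraystretch}{1.6}
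\begin{array}{c|l|l}
&\text{trails}&R\\\hline
1&\text{none}&0\\
2&00&\frac{t_2}{t_1}\\
3&001,\ 100&\frac{t_2}{t_1}+\frac{t_3}{t_2}\\
4&00011,\ 01010,\ 10001,\ 11000&\frac{t_3}{t_1t_2}+\frac{t_5}{t_1}+\frac{t_4}{t_2}+\frac{t_4t_5}{t_3}\\
5&002,\ 101,\ 200&\frac{t_2}{t_1^2}+2\frac{t_3}{t_1}+\frac{t_3^2}{t_2}\\
6&0001111,\ 1000111,\ 1010101,&\frac{t_3}{t_1}+\frac{t_4}{t_2t_3}+\frac{t_6}{t_2}\\
&\quad1100011,\ 1110001,\ 1111000&\quad{}+\frac{t_5}{t_3}+\frac{t_5t_6}{t_4}+\frac{t_7}{t_6}\\
7&00121,\ 10021,\ 11011,\ 12001,\ 12100&\frac{t_2}{t_1}+\frac{t_3}{t_2^2}+2\frac{t_4}{t_2}+\frac{t_4^2}{t_3}+\frac{t_5}{t_4}
\end{array}
\]
In every row, $R$ is the sum of $t_{\be+\al}/t_\be$ over the arrows $\be\to\be+\al$ inside the segment, plus $C_k$ in rows 4 to 7. Every arrow $\be\to\be+\al$ of $Q$ lies in exactly one segment, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
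Formula \eqref{eq:quiver} follows from Theorem \ref{thm:main} and Proposition \ref{prop:Zk}.

Express all terms in the free coordinates $t_\be$. The last variable occurring in $a_\be$ is $t_\be$, with exponent $-1$. In every other term the last variable has positive exponent. So the only repeated monomial in \eqref{eq:quiver} is the third term of $C_k$, which doubles one arrow in types $F_4$ and $G_2$.

Next we bound the number of arrows into a vertex $\be\in\Phi_b$. A layer coming from a component of type $B$ is a chain. One of type $C$ consists of the roots $\epsilon_i+\epsilon_j$, which have at most two incoming arrows. The same bound holds in the first layers of $F_4$ and $G_2$, by inspection.

In a simply-laced component, suppose that $\be$ receives arrows from $\be-\al_i$, $\be-\al_j$ and $\be-\al_k$. These three simple roots are pairwise orthogonal, since otherwise the sum of two would be a root pairing to $2$ with $\be$, and so equal to $\be$. Then $2\be-\al_i-\al_j-\al_k$ has the length of a root and hence is one. Its coefficient of $\al_b$ is $2$, so it is $\theta$ and the type is $E_8$. The three sources are then the three roots of height $15$ in $\Phi_1$, and $\be$ is their sum minus $\theta$. So at most one vertex has three incoming arrows, and none has more.

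Now assign $a_\be$ to $\be$, the term $t_{\al_k}$ to $\al_k$, each arrow to its head, and the remaining monomials of the $[C_k]_P$ to $\theta$. Only free roots receive monomials, and $\al_k$ has no incoming arrow. Each free root receives at most three, except that one may receive four and $\theta$ may receive seven. The total is at most $3\ell+5$.
\end{proof}

\section{Laurent polynomial potentials for some non-cominuscule spaces}\label{sec:examples}

\subsection{The symplectic Grassmannian} Let $X=\mathrm{IG}(2,6)$. Then $G^\vee$ has type $B_3$ and $I_P=\{1,3\}$. The word of section \ref{sec:quiver} is $\bi=(1,2,3,2,1,2,3,2,3)$, and $Q$ consists of the three chains
\[
1\to2\to3\to4\to5,\qquad6\to7\to8,\qquad9 .
\]
Proposition \ref{prop:Zk} gives
\[
Z_1=t_1,\qquad Z_2=\frac{t_2}{t_1}+\frac{t_5}{t_4}+t_6,\qquad Z_3=\frac{t_3}{t_2}+\frac{t_4}{t_3}+\frac{t_7}{t_6}+\frac{t_8}{t_7}+t_9 .
\]
Positions $1$ and $3$ are fixed, and $D=\{4,\ldots,9\}$. We delete the terms containing $t_1$ or $t_3$ and invert \eqref{eq:at} with $a_1=a_3=1$:
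\[
\pot=\sum_{j=4}^9a_j+\frac{a_2}{a_4a_7}+\frac{a_2a_6}{a_4a_7a_8}+\frac{a_2a_6}{a_4a_8a_9}+q\,\frac{a_4+a_6}{a_2a_5a_6}.
\]

\subsection{The adjoint variety of type $G_2$} The word alternates, starting with the long simple root of $G^\vee$, and $I_P$ consists of this node. Only position $1$ is fixed, so the potential has the shape of Corollary \ref{cor:paths}(ii). Row 7 of the table gives
\[
\pot=\sum_{j=2}^6a_j+q\left(\frac1{a_2a_3}+\frac2{a_3a_4}+\frac{a_2}{a_3a_4^2}+\frac{a_2}{a_4^2a_5}+\frac{a_2}{a_4a_5a_6}\right).
\]

\subsection{The homogeneous spaces of type $E_8$} Number the nodes along the chain
\[
E_8\supset E_7\supset E_6\supset D_5\supset D_4\supset A_3\supset A_2\supset A_1 .
\]
The layers have $57,27,16,8,6,3,2,1$ roots and $84,36,20,8,6,2,1,0$ arrows. So the potential of $E_8/B$ has $120+8+157+6=291$ monomials, all with coefficient $1$. By Theorem \ref{thm:quiver}, the potential of every $E_8/P$ is the sum of a subset of these monomials, with $a_\be=1$ at the fixed roots.

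\end{document}
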